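\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\lk}{lk}

\title{Morava Betti numbers of infinite groups and orbispaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a discrete group with a finite classifying space for proper actions. We show that the even and odd dimensions of $K(n)^*(B\Gamma)$ are polynomials in $p^n$ for large $n$, and that they satisfy the centralizer formula which Hopkins--Kuhn--Ravenel and L\"uck--Patchkoria--Schwede proved for the Euler characteristic. The same holds for the Borel construction on any finite equivariant complex with finite stabilizers. We remove the isotropy by weighted blow-ups, and compute their exact effect on Morava $K$-theory from an Atiyah--Bott lemma with multiplicities. An algebraic form of the argument shows that ideals generated by products of linear forms over a finite field have eventually polynomial Hilbert--Kunz functions.
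\end{abstract}
\maketitle

\section{Introduction}

In what follows, $p$ is a prime, $G$ is either a discrete group or a compact Lie group, and $X$ is a non-empty finite $G$-CW complex with finite stabilizers. We write $X_G=EG\times_GX$. The main example is a finite model $X=\underline{E}\Gamma$ of the classifying space for proper actions of a discrete group $\Gamma$, for which $X_\Gamma\simeq B\Gamma$. Arithmetic groups, mapping class groups and hyperbolic groups all have such models.

\subsection{Euler characteristics and Betti numbers.}
The \emph{Morava Betti numbers} $b_n^{\ev}(Y)$ and $b_n^{\odd}(Y)$ of a space $Y$ are the dimensions, over $K(n)^*$, of the even and odd parts of $K(n)^*(Y)$. Their difference is the Euler characteristic $\chi_n(Y)$; for $n=0$, we use rational cohomology. By an \emph{$m$-tuple} in $G$ we always mean a tuple $\alpha=(g_1,\dots,g_m)$ of commuting elements of $p$-power order. Its centralizer is $C(\alpha)$, and its conjugacy class is $[\alpha]$. The Euler characteristics are well understood:

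\begin{thm*}[\cite{HKR, LPS}]
If $\Gamma$ has a finite model for $\underline{E}\Gamma$, then for all $n,m\ge0$,
\[
\chi_{n+m}(B\Gamma)=\sum\nolimits_{[\alpha]}\chi_n(BC(\alpha)),
\]
the sum running over conjugacy classes of $m$-tuples.
\end{thm*}
\noindent
Related formulas appear in \cite{Stapleton, HP}. The problem of finding the Betti numbers themselves goes back to Ravenel's finiteness theorem \cite{Ravenel}. For finite groups it was hoped that $b_n^{\odd}$ vanishes, but Kriz found a counterexample \cite{Kriz}. For infinite groups, odd classes are commonplace. Complete computations are known in special cases, such as right-angled Coxeter groups and $SL_3(\Z)$ \cite{LPS}. We prove the following general results.

\begin{thm}\label{thm:main}
There are polynomials $P^{\ev},P^{\odd}\in\Q[q]$ such that
\[
b_n^{\ev}(X_G)=P^{\ev}(p^n),\qquad b_n^{\odd}(X_G)=P^{\odd}(p^n)
\]
for all large $n$. Their sum has degree $a$, where $p^a$ is the largest order of an abelian $p$-subgroup of $G$ which fixes a point of $X$.
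\end{thm}
\noindent
From now on, a formula without superscripts is asserted for each parity separately.

\begin{thm}\label{thm:centralizer}
There is an $n_0$ such that, for all $n\ge n_0$ and all $m\ge0$,
\begin{equation}\label{eq:shift}
b_{n+m}(X_G)=\sum\nolimits_{[\alpha]}b_n\big((X^\alpha)_{C(\alpha)}\big),
\end{equation}
the sum running over conjugacy classes of $m$-tuples. In this range, each summand is the value at $p^n$ of a polynomial $P_\alpha$. Setting $\theta(\alpha)=P_\alpha(1)$, we have
\begin{equation}\label{eq:count}
b_m(X_G)=\sum\nolimits_{[\alpha]}\theta(\alpha)\qquad\text{for all } m\ge n_0.
\end{equation}
\end{thm}
\noindent
For $X=\underline{E}\Gamma$, the spaces in \eqref{eq:shift} are the $BC(\alpha)$. Thus, at large height, the identity of \cite{LPS} holds in each parity, before any cancellation takes place.

These theorems cannot be deduced cell by cell from the case of finite groups. Euler characteristics are additive, but Betti numbers depend on the ranks of the connecting maps. For $G=(\Z/p)^r$, these are maps of modules over $K(n)^*[x_1,\dots,x_r]/(x_i^{p^n})$. Their ranks resemble Hilbert--Kunz functions, which are in general far from polynomial.

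\subsection{Removing the isotropy.}
The large-height statements come from an exact formula, which reduces orbispaces to ordinary spaces at all heights simultaneously.

\begin{thm}\label{thm:exact}
There are spaces $Y_1,\dots,Y_s$, each with finite-dimensional total mod $p$ cohomology, and polynomials $c_1,\dots,c_s\in\Q[q]$, such that for \emph{every} $n\ge1$,
\[
b_n(X_G)=\sum\nolimits_ic_i(p^n)\,b_n(Y_i).
\]
\end{thm}

Following \cite{Quillen, HKR}, we first pass to a torus $T$ acting on a manifold $M$. A weighted blow-up $M^+$, along the fixed locus $Z$ of an element $g$ of order $p$, then lowers the $p$-part of the isotropy. We shall see that
\[
b_n(M_T)=b_n(M^+_{T'})+(p^n-\codim_\C Z)\cdot b_n(Z_{T/\langle g\rangle}),
\]
for a torus $T'$ of rank one higher. Such blow-ups are familiar from the study of quotient singularities \cite{Kawamata} and from destackification \cite{Bergh}. As in \cite{GS, Thaddeus}, we place the two sides in a common master space. To compare them, we use the fact that the Atiyah--Bott lemma \cite[Proposition~13.4]{AB} holds in Morava $K$-theory even for weights divisible by $p$, which is due to Pomerleano and Teleman \cite[Lemma~3.1]{PT}. We need a version which also measures the cokernel of the Euler class. The passage to ordinary cohomology at large height is as in \cite[\S4]{PT}.

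Since $X$ is arbitrary, we also control the ranks of maps.

\begin{cor}\label{cor:maps}
The following are polynomials in $p^n$, for large $n$.
\begin{enumerate}\itemsep0ex
\item The total rank of $K(n)^*(X'_G)\to K(n)^*(X_G)$, for any $G$-map $X\to X'$ of finite complexes with finite stabilizers.
\item The total dimension of the subspace of $K(n)^*(B\Pi)$ on which $\phi_j^*=\mathrm{res}_{\Pi_j}$ for all $j$, for any finite group $\Pi$, subgroups $\Pi_j$ and monomorphisms $\phi_j:\Pi_j\to\Pi$.
\end{enumerate}
\end{cor}
\noindent
The second case includes the stable elements of a fusion system, and the invariants of any group of automorphisms of $\Pi$, even one of order divisible by $p$.

\subsection{Hilbert--Kunz functions.}
The resemblance noted above also yields a result in commutative algebra. Conca showed that monomial ideals have eventually polynomial Hilbert--Kunz functions \cite{Conca}. By contrast, the function of $x_1^4+\dots+x_4^4$ in characteristic $5$ contains a term in $3^e$ \cite{HanMonsky}. Our recursion extends Conca's theorem to hyperplane arrangements, and further:

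\begin{thm}\label{thm:HK}
Let $k$ be a finite field, and let $f_1,\dots,f_s\in k[x_1,\dots,x_r]$ be non-empty products of linear forms. For $q=|k|^e$ with $e$ large,
\[
\dim_k k[x_1,\dots,x_r]/(f_1,\dots,f_s,x_1^q,\dots,x_r^q)
\]
is a polynomial in $q$ with integer coefficients. So is the dimension of each Koszul homology group of this sequence.
\end{thm}

\subsection{Limitations and examples.}
\begin{enumerate}\itemsep0ex
\item The weights $\theta(\alpha)$ are computed by a finite recursion from ordinary mod $p$ Betti numbers. We do \emph{not} give a closed group-theoretic expression for them.
\item Appendix~\ref{sec:effective} bounds $n_0$ in terms of an equivariant embedding. The bound is not claimed to be sharp.
\item The results do not extend to spaces with finite higher homotopy groups: $K(n)^*(K(\Z/p,2))$ has dimension $p^{n(n-1)/2}$ \cite{RW}.
\end{enumerate}

The first example shows that small heights must be excluded in Theorems~\ref{thm:main} and~\ref{thm:centralizer}.

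\begin{ex}
Take $p=2$, $G$ trivial and $X=\R\mathbb{P}^{2k}$. The total Betti number is $\min(2k+1,\,2^{n+1}-1)$, which becomes constant only when $2^n>k$.
\end{ex}

The next one shows that $\theta$ need not be a Betti number of the orbit space, or even an integer.

\begin{ex}
Let $X$ be the principal $PU(p)$-bundle over $S^2\cup_pe^3$ whose clutching function on $S^2$ generates $\pi_1PU(p)$, and let $G=SU(p)$. Call $\mathbb{P}$ the associated $\C\mathbb{P}^{p-1}$-bundle. In its mod $p$ Serre spectral sequence, $d_3h^j=j\delta h^{j-1}$, with $h$ the hyperplane class and $\delta\ne0$ the Dixmier--Douady class. So $\mathbb{P}$ has $p+1$ even classes and one odd class. For a maximal torus $T\subset G$, Proposition~\ref{prop:blowup} gives $b_n(X_T)=p^nb_n(X/T)$. The flag bundle formula on both sides then yields
\[
P^{\ev}=\frac{p+1}{p}\,q,\qquad P^{\odd}=\frac1p\,q .
\]
\end{ex}

\begin{ex}
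For $GL_d(\Z)$, the degree in Theorem~\ref{thm:main} is $\lfloor d/(p-1)\rfloor$. Indeed, an irreducible rational representation of an abelian $p$-group with image of order $p^j>1$ has dimension $p^{j-1}(p-1)\ge j(p-1)$, with equality for $j=1$.
\end{ex}

\section{Review of $K(n)$, and linear models}

\subsection{Standard facts.}\label{sec:facts}
For a fixed height $n\ge1$, write $K=K(n)$ and $q=p^n$. The coefficient ring $K^*=\F_p[v_n^{\pm1}]$ is a graded field; see \cite{Wurgler} for a survey. When $p=2$ the product is not commutative, but we only multiply by classes pulled back from the classifying space of a torus, and these are central. Call a space \emph{small} if its total mod $p$ cohomology is finite-dimensional, and write $\beta$ for its even or odd mod $p$ Betti number.

\begin{enumerate}\itemsep1ex
\item $K$ is complex oriented. For a torus $T$, the ring $K^*(BT)$ is a power series ring over $K^*$, and so is graded local. The character of weight $w\ne0$ of the circle has Euler class $[w](x)$, which is a unit times $x^{q^j}$, where $p^j$ is the largest power of $p$ dividing $w$.
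\item Let $H$ be a product of unitary groups, with maximal torus $T$ and Weyl group $W$. The projective bundle theorem gives $b_n(Y_T)=|W|\cdot b_n(Y_H)$ for any $H$-space $Y$.
\item If $Y$ is small and its mod $p$ cohomology vanishes above degree $2p^n-2$, then $b_n(Y)=\beta(Y)$. This is because the first possible Atiyah--Hirzebruch differential has length $2p^n-1$.
\item If a finite $p$-group acts smoothly on a small manifold, then the fixed locus is small, by Smith theory \cite[III.7]{Bredon}.
\end{enumerate}

\subsection{Passage to a unitary group.}
For a $G$-space $X$, set
\[
\Lambda^mX=\{(\alpha,x):\alpha\text{ is an $m$-tuple in }G_x\},\qquad\text{so that}\qquad
(\Lambda^mX)_G\simeq\coprod\nolimits_{[\alpha]}(X^\alpha)_{C(\alpha)} .
\]
In particular, $\Lambda^0X=X$.

\begin{prop}\label{prop:presentation}
There are a unitary group $H=U(d)$, a complex representation $V$ of $H$, and a small invariant open set $M\subset V$ with finite stabilizers, such that
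\[
(\Lambda^mM)_H\simeq(\Lambda^mX)_G\qquad\text{for all }m\ge0.
\]
Up to isomorphism, the same groups occur as subgroups of stabilizers in $M$ and in $X$.
\end{prop}

\begin{proof}
Choose a Hermitian $G$-vector bundle on $X$ on whose fibers the stabilizers act faithfully. For compact $G$, take a faithful representation. For discrete $G$, L\"uck and Oliver construct a bundle whose fibers are positive multiples of the regular representations, over any finite proper $G$-complex \cite[Corollary~2.7]{LO}. After adding trivial summands, the rank $d$ is constant.

The frame bundle $F$ carries commuting free actions of $G$ and $H$, with $F/H=X$. Set $Y=F/G$. A cell $G/D\times e^k$ of $X$ yields a cell $H/D\times e^k$ of $Y$, so $Y$ is a finite $H$-CW complex. The stabilizer of a frame in $G\times H$ projects isomorphically onto the stabilizers of its images in $X$ and in $Y$. Hence $(\Lambda^mF)/H=\Lambda^mX$ and $(\Lambda^mF)/G=\Lambda^mY$, and the three Borel constructions agree. It remains to replace $Y$ by an open set, using the next lemma.
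\end{proof}

\begin{lem}[Thickening]
Let $H$ be a compact Lie group. Every finite $H$-CW complex is equivariantly homotopy equivalent to an invariant open set in a complex representation.
\end{lem}

\begin{proof}
A real representation $V$ suffices, since we may replace $M\subset V$ by $M\times iV\subset V\otimes\C$. By induction, we need only attach a cell to an open set $M\subset V$, along an equivariant map $\phi:H/D\times S^{k-1}\to M$. Embed $H/D$ in a representation $V_1$, with invariant tubular neighborhood $r:O\to H/D$. Choose an equivariant $f:H/D\times\R^k\to V$ with $f(\xi,x)=\phi(\xi,x/|x|)$ for $|x|^2\ge1/2$. In $V\oplus V_1\oplus\R^k\oplus\R$, consider the invariant open sets
\begin{align*}
M_1&=M\times V_1\times\R^k\times(1,\infty),\\
M_2&=\big\{(v,u,x,t):u\in O,\ |v-f(r(u),x)|<\varepsilon,\ \big|t-|x|^2\big|<1/2\big\}.
\end{align*}
For small $\varepsilon$, their intersection is $M_2\cap\{t>1\}\simeq H/D\times S^{k-1}$. Its inclusion in $M_1\simeq M$ is $\phi$, and its inclusion in $M_2\simeq H/D$ is the projection. So $M_1\cup M_2$ has the required homotopy type.
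\end{proof}

A \emph{linear model} $(T,V,M)$ will consist of a torus $T$, a complex representation $V$, and a small invariant open set $M\subset V$ with finite stabilizers. Restricting to a maximal torus in Proposition~\ref{prop:presentation} gives one. By \S\ref{sec:facts}(4), so does $(T,V^A,M^A)$, for any finite $p$-subgroup $A\subset T$.

\section{The blow-up formula}\label{sec:blowup}

Fix a linear model $(T,V,M)$ and an element $g\in T$ of order $p$. Let $\zeta=e^{2\pi i/p}$, and decompose
\[
V=V_0\oplus N,\qquad N=V_1\oplus\dots\oplus V_{p-1},
\]
with $g$ acting on $V_w$ by $\zeta^w$. Set
\[
Z=M^g=M\cap V_0,\qquad c=\dim_\C N,\qquad \bar T=T/\langle g\rangle .
\]
Let a new circle $S$ act on $V_w$ with weight $w$. The actions of $T$ and $S$ combine to one of the torus
\[
T'=(T\times S)/\langle(g^{-1},\zeta)\rangle,
\]
which contains both $T$ and $S$. We have $T'/S=\bar T$, and $T$ is the kernel of the character $\psi(t,s)=s^{-p}$. In $V'=V\oplus\C_\psi$, define the master space
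\[
\mathcal W=\big\{(v,y):\ v_0+\eta v_1+\dots+\eta^{p-1}v_{p-1}\in M,\ \text{ where }\eta^p=y\big\}.
\]
The choice of the root $\eta$ does not matter, because $M$ is invariant under $g$. The set $\mathcal W$ is open and $T'$-invariant. It contains the closed submanifolds
\[
\mathcal W\cap\{y=0\}=Z\times N,\qquad \mathcal W\cap\{v\in V_0\}=Z\times\C_\psi,
\]
whose respective complements in $\mathcal W$ we call $M^-$ and $M^+$.

The map $y/|y|$ fibers $M^-$ equivariantly over $T'/T$, and the choice $\eta>0$ identifies the fiber with $M\times\R_{>0}$. Thus
\begin{equation}\label{eq:induced}
M^-\cong(T'\times_TM)\times\R_{>0},\qquad M^+\cap M^-\cong\big(T'\times_T(M\setminus Z)\big)\times\R_{>0}.
\end{equation}
The rest of $M^+$ is the \emph{exceptional divisor} $Z\times(N\setminus0)$. We call $M^+$ the \emph{blow-up} of $M$ at $g$; it is empty if $c=0$. Write $|D|_p$ for the $p$-part of the order of a finite group $D$.

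\begin{lem}\label{lem:isotropy}
Both $(\bar T,V_0,Z)$ and $(T',V',M^+)$ are linear models. The stabilizer $D\subset T'$ of a point $(z,v)$ of the exceptional divisor satisfies $|D|_p\le|T_z|_p/p$.
\end{lem}

\begin{proof}
Some component $v_w$ with $0<w<p$ is non-zero, so $D\cap S$ has order prime to $p$. The quotient $D/(D\cap S)$ embeds in $\bar T_z=T_z/\langle g\rangle$. This proves the inequality; with \eqref{eq:induced}, it also shows that all stabilizers in $M^+$ are finite.

The manifold $Z$ is small by \S\ref{sec:facts}(4), and then $M\setminus Z$ is small by the Gysin sequence. So is $M^+\cap M^-$, by the Wang sequence of \eqref{eq:induced}. The Gysin sequence of the exceptional divisor now shows that $M^+$ is small.
\end{proof}

\begin{prop}[Blow-up formula]\label{prop:blowup}
Suppose that $K^*(M^+_{T'})$ and $K^*(Z_{\bar T})$ are finite-dimensional. Then so is $K^*(M_T)$, and
\begin{equation}\label{eq:blowup}
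b_n(M_T)=b_n(M^+_{T'})+(q-c)\,b_n(Z_{\bar T}).
\end{equation}
\end{prop}

\begin{proof}
The complements of $M^-$ and $M^+$ in $\mathcal W$ both retract equivariantly onto $Z$. Their normal bundles are $\C_\psi$ and $N$, respectively. We obtain two Gysin maps, of even degree, and a restriction map:
\[
K^*(Z_{T'})\xrightarrow{\ i_\pm\ }K^*(\mathcal W_{T'})\xrightarrow{\ \rho\ }K^*(Z_{T'}),\qquad \rho\, i_-=e(\psi),\quad\rho\, i_+=e(N).
\]
The circle $S$ acts trivially on $Z$, with weight $-p$ on $\C_\psi$, and with weights prime to $p$ on $N$. By Lemma~\ref{lem:AB} below, both composites are injective, and
\begin{equation}\label{eq:cokernels}
\dim\coker(\rho\, i_-)=q\cdot b_n(Z_{\bar T}),\qquad\dim\coker(\rho\, i_+)=c\cdot b_n(Z_{\bar T}).
\end{equation}
In particular, the $i_\pm$ are injective, and the Gysin sequences identify their cokernels with $K^*(M^\pm_{T'})$. The kernel--cokernel sequence of a composite now reads
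\[
0\to\ker\rho\to K^*(M^\pm_{T'})\to\coker(\rho\, i_\pm)\to\coker\rho\to0 .
\]
The sequence with the sign $+$ shows that $\ker\rho$ and $\coker\rho$ are finite-dimensional. Hence $K^*(M^-_{T'})$ is finite-dimensional as well, and in each parity the number
\[
b_n(M^\pm_{T'})-\dim\coker(\rho\, i_\pm)
\]
is the same for the two signs. Since $M^-_{T'}\simeq M_T$ by \eqref{eq:induced}, the formula follows from \eqref{eq:cokernels}.
\end{proof}

The injectivity in the next lemma is a case of \cite[Lemma~3.1]{PT}, when $Z$ is a finite complex. We give a direct proof, which also counts the cokernel.

\begin{lem}[Atiyah--Bott lemma with multiplicities]\label{lem:AB}
Let a torus $T'$ act on a space $Z$, with a circle subgroup $S$ acting trivially. Set $\bar T=T'/S$, and assume that $K^*(Z_{\bar T})$ is finite-dimensional. Let $E$ be a representation of $T'$ whose $S$-weights $w_i$ are non-zero, with $p$-adic valuations $j_i$. Then $e(E)$ is injective on $K^*(Z_{T'})$, and its cokernel has dimension
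\[
\Big(\sum\nolimits_iq^{j_i}\Big)\cdot b_n(Z_{\bar T})
\]
in each parity.
\end{lem}

\begin{proof}
Dimensions of cokernels add under composition of injective maps, so we may assume that $E$ is a character, of $S$-weight $w$ and valuation $j$. Split $T'\cong\bar T\times S$. Then $Z_{T'}\simeq Z_{\bar T}\times BS$, and
\[
K^*(Z_{T'})=B[[x]],\qquad B=K^*(Z_{\bar T}).
\]
Let $\frakm$ be the maximal graded ideal of $K^*(B\bar T)$. Since $B$ has finite length over this ring, it is killed by a power of $\frakm$. The submodules $(\frakm^lB)[[x]]$ therefore form a finite filtration of $B[[x]]$. Modulo $\frakm$, the Euler class is $[w](x)$. So it acts on each quotient $(\frakm^lB/\frakm^{l+1}B)[[x]]$ as a unit times $x^{q^j}$. That map is injective, with cokernel a sum of $q^j$ even shifts of $\frakm^lB/\frakm^{l+1}B$. The lemma follows by summing over $l$.
\end{proof}

\section{Polynomiality}\label{sec:poly}

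In a non-empty linear model, only finitely many subgroups of $T$ have fixed points on $M$, because $V$ has finitely many isotropy groups. Let $p^a$ be the largest order of a $p$-group among them, and let $\nu$ be the number of them which have order $p^a$. We order the \emph{complexities} $(a,\nu)$ lexicographically, placing the empty model below all others.

\begin{lem}\label{lem:induction}
Let $(T,V,M)$ be a linear model of complexity $(a,\nu)$.
\begin{enumerate}\itemsep0ex
\item If $a=0$, then $M_T$ is small.
\item If $a>0$, let $g$ be an element of order $p$ in a subgroup of order $p^a$ which has fixed points. Then $Z$ and $M^+$ have lower complexity than $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Serre spectral sequence over $BT$ shows that $H^*(M_T;\F_p)$ is finite in each degree. The $p$-torsion subgroup $T[p]$ acts freely on $M$. The bundle $M_{T[p]}\to M_T$ satisfies the hypothesis of the Leray--Hirsch theorem mod $p$, since $BT[p]\to BT$ does. So $H^*(M_T;\F_p)$ injects into the cohomology of the manifold $M/T[p]$, and vanishes in high degrees.

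(2) The stabilizers in $Z$ are the groups $T_z/\langle g\rangle$, so $a$ drops. By Lemma~\ref{lem:isotropy}, a $p$-subgroup of $T'$ of order at least $p^a$ has no fixed point on the exceptional divisor. If it has one elsewhere in $M^+$, then by \eqref{eq:induced} it lies in $T$ and fixes a point of $M\setminus Z$. It therefore has order $p^a$ and does not contain $g$. So either $a$ or $\nu$ drops.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Induction on the complexity, using Lemma~\ref{lem:induction} and Proposition~\ref{prop:blowup}, shows that every linear model has finite Morava Betti numbers, and that
\begin{equation}\label{eq:exact}
b_n(M_T)=\sum\nolimits_ic_i(p^n)\,b_n(Y_i),\qquad c_i\in\Z[q].
\end{equation}
Here the $Y_i$ are the Borel constructions on finitely many models with $a=0$, and are small. None of the choices depends on $n$ or on the parity. For the model of Proposition~\ref{prop:presentation}, we have $b_n(M_T)=d!\cdot b_n(X_G)$ by \S\ref{sec:facts}(2).
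\end{proof}

By \S\ref{sec:facts}(3), the polynomial $P_M(q)=\sum c_i(q)\beta(Y_i)$ satisfies $b_n(M_T)=P_M(p^n)$ for large $n$. This characterizes $P_M$, independently of all choices. For \emph{any} $g$ of order $p$, formula \eqref{eq:blowup} becomes an identity of polynomials,
\begin{equation}\label{eq:recursion}
P_M(q)=P_{M^+}(q)+(q-c)\,P_Z(q).
\end{equation}
Here and below, $Z$ and its subsets are regarded as models for $\bar T$, and $M^+$ and its subsets as models for $T'$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $P=P_M/d!$, and must find its degree. We claim that, whenever no $p$-subgroup of order greater than $p^a$ has fixed points,
\begin{equation}\label{eq:leading}
P_M(q)=q^a\sum\nolimits_{|A|=p^a}\beta\big((M^A)_{T/A}\big)+\text{lower terms}.
\end{equation}
It suffices to treat the least such $a$. The case $a=0$ is clear. Otherwise, choose $g$ as in Lemma~\ref{lem:induction}(2), and apply the inductive hypothesis in \eqref{eq:recursion}. The second term accounts for the subgroups $A$ which contain $g$. If $g\notin A$, then $M^A$ misses $Z$, by the maximality of $|A|$. So $(M^+)^A\simeq T'\times_TM^A$, and these subgroups are accounted for by the first term. As we saw, no other subgroup of order $p^a$ has fixed points on $M^+$. This proves the claim.

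In Proposition~\ref{prop:presentation}, every abelian subgroup of $H$ is conjugate into $T$. So the number $a$ of the model is the one in the theorem. The sum in \eqref{eq:leading} is then positive in even parity, and non-negative in odd parity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
Write $|Y|=b_n^{\ev}(Y)+b_n^{\odd}(Y)$.

(1) Using a mapping cylinder, we may assume that $X$ is a subcomplex of $X'$. The double $X''=X'\cup_XX'$ retracts onto $X'$, so $K^*(X''_G)=K^*(X'_G)\oplus K^*(X'_G,X_G)$. By the exact sequence of the pair, twice the rank in question equals $2|X'_G|+|X_G|-|X''_G|$. Theorem~\ref{thm:main} applies to each term.

(2) Let $\Gamma$ be the multiple HNN extension of $\Pi$ along the $\phi_j$, which we may take to be finite in number. It acts on its Bass--Serre tree with finite stabilizers and finite quotient. The Mayer--Vietoris sequence for $B\Gamma$ contains the map
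\[
(\phi_j^*-\mathrm{res}_{\Pi_j})_j:K^*(B\Pi)\to\bigoplus\nolimits_jK^*(B\Pi_j).
\]
Twice the dimension of its kernel is therefore $|B\Gamma|+|B\Pi|-\sum_j|B\Pi_j|$, and Theorem~\ref{thm:main} applies again.
\end{proof}

\section{The centralizer formula}

We start with a torus. Write $T_p\subset T$ for the subgroup of elements of $p$-power order. All sums below have finitely many non-zero terms.

\begin{prop}\label{prop:shift}
For every linear model, $\displaystyle P_M(pq)=\sum\nolimits_{h\in T_p}P_{M^h}(q)$.
\end{prop}

\begin{proof}
Call the right side $\Sigma_M(q)$. If $a=0$, only $h=1$ contributes and $P_M$ is constant, so the claim holds. Otherwise, choose $g$ as in Lemma~\ref{lem:induction}(2). By induction and \eqref{eq:recursion}, it suffices to show that
\begin{equation}\label{eq:sigma}
\Sigma_M=\Sigma_{M^+}+(pq-c)\,\Sigma_Z .
\end{equation}
For $h\in T'_p$, let $\bar h$ be its image in $\bar T$, and let $c_h=\dim_\C N^h$. There are two kinds of fixed loci in $M^+$.

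If $h\in T$, then $h$ acts trivially on $\C_\psi$, and $(M^+)^h$ is the blow-up of the model $(T,V^h,M^h)$ at $g$. The center is $Z^{\bar h}$, of codimension $c_h$. So \eqref{eq:recursion} gives
\[
P_{(M^+)^h}=P_{M^h}-q\,P_{Z^{\bar h}}+c_h\,P_{Z^{\bar h}} .
\]
If $h\notin T$, then $\psi(h)\ne1$, and $(M^+)^h=Z^{\bar h}\times(N^h\setminus0)$. By the Gysin sequence and Lemma~\ref{lem:AB}, its equivariant $K$-cohomology is the cokernel of $e(N^h)$. So
\[
P_{(M^+)^h}=c_h\,P_{Z^{\bar h}} .
\]
Each element of $\bar T_p$ has exactly $p$ lifts to $T_p$. Summing over $h$, we obtain
\begin{equation}\label{eq:sum}
\Sigma_{M^+}=\Sigma_M-pq\,\Sigma_Z+\sum\nolimits_{h\in T'_p}c_h\,P_{Z^{\bar h}} .
\end{equation}
The lifts of a given $\bar h$ to $T'_p$ form a coset of $S_p$. Each character of $T'$ in $N$ has $S$-weight prime to $p$, so it maps this coset bijectively onto the $p$-power roots of unity. It is therefore trivial on exactly one lift, and the $c_h$ add up to $c$ over the coset. The last sum in \eqref{eq:sum} is thus $c\,\Sigma_Z$, which proves \eqref{eq:sigma}.
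\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centralizer}]
Take $H=U(d)$ and $M$ from Proposition~\ref{prop:presentation}, with $T$ the diagonal torus. Iterating Proposition~\ref{prop:shift} gives
\begin{equation}\label{eq:iterated}
P_M(p^mq)=\sum\nolimits_{\gamma\in(T_p)^m}P_{M^\gamma}(q).
\end{equation}
Conjugacy classes of $m$-tuples in $H$ correspond to orbits of the symmetric group $\mathfrak S_d$ on $(T_p)^m$. The centralizer $C(\gamma)$ is a product of unitary groups, whose Weyl group is the stabilizer of $\gamma$ in $\mathfrak S_d$. By \S\ref{sec:facts}(2) and Proposition~\ref{prop:presentation},
\begin{equation}\label{eq:weyl}
\frac1{d!}\sum_{\gamma\in(T_p)^m}b_n\big((M^\gamma)_T\big)=\sum_{[\gamma]}b_n\big((M^\gamma)_{C(\gamma)}\big)=\sum_{[\alpha]}b_n\big((X^\alpha)_{C(\alpha)}\big).
\end{equation}
Each $(X^\alpha)_{C(\alpha)}$ is equivalent to a union of components of $(\Lambda^mM)_H$. Since $C(\gamma)$ is connected, these components come from components of the $M^\gamma$, which are themselves linear models. Only finitely many models arise in this way as $m$ and $\gamma$ vary, because $M^\gamma$ depends only on the subgroup generated by $\gamma$. So the polynomials $P_\alpha$ exist, and a single $n_0$ serves for all of them and for $P$. From \eqref{eq:iterated} and \eqref{eq:weyl}, we get the polynomial identity
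\[
P(p^mq)=\sum\nolimits_{[\alpha]}P_\alpha(q).
\]
Setting $q=p^n$ gives \eqref{eq:shift}, and setting $q=1$ gives \eqref{eq:count}.
\end{proof}

\section{Hilbert--Kunz functions}

We now prove Theorem~\ref{thm:HK}. The ring $\mathcal O=k[[\pi]]$ takes the place of $\Z$, and Stanley--Reisner rings take the place of open sets. In this section, $q=|k|^e$ with $e\ge1$.

\subsection{Algebraic models.}
The maximal ideal of a complete local $k$-algebra is an $\mathcal O$-module, with $\pi$ acting by $x\mapsto x^q$. To a free $\mathcal O$-module $L$ of rank $r$, associate $R_L=k[[x_1,\dots,x_r]]$, together with the $\mathcal O$-linear map $\mathbf e$ from $L$ to its maximal ideal which sends a basis to the variables. This pair is universal, so it does not depend on the basis.

An \emph{algebraic model} consists of $L$, a finite family $(\chi_i)_{i\in I}$ in $L$, and a collection $\Delta$ of subsets of $I$, called faces, which is closed under taking subsets. We require that
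\[
L_\tau:=L/\langle\chi_i:i\notin\tau\rangle
\]
have finite length for each face $\tau$. These data do not involve $q$. Let $k[\Delta]$ be the quotient of $k[y_i:i\in I]$ by the monomials whose support is not a face, and set
\[
h_j(\Delta)=\dim_k\Tor_j^{k[y]}(k[\Delta],R_L),\qquad y_i\mapsto\mathbf e(\chi_i).
\]
This is finite. Indeed, at a prime in the support, the indices with $y_i\ne0$ form a face $\tau$. Since $L_\tau$ is killed by a power of $\pi$, the prime contains a power of each variable.

\begin{prop}\label{prop:algebraic}
For every algebraic model and every $j$, the number $h_j(\Delta)$ agrees for large $q$ with a polynomial in $\Z[q]$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:HK}]
Let $L=\mathcal O^r$. Take one index for each linear factor of each $f_l$, counted with repetition, and let $\chi_i\in k^r\subset L$ be that factor. Add $r$ further indices, whose $\chi_i$ are $\pi$ times the basis vectors. The faces are the sets which contain none of the further indices, and omit at least one factor of each $f_l$. Then $k[\Delta]$ is a complete intersection, and the Tor groups are the Koszul homology of $(f_1,\dots,f_s,x_1^q,\dots,x_r^q)$. Apply Proposition~\ref{prop:algebraic}.
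\end{proof}

\subsection{The recursion.}
\begin{proof}[Proof of Proposition~\ref{prop:algebraic}]
If there are no faces, then $k[\Delta]=0$. Otherwise, let $a$ be the largest length of an $L_\tau$. We induct on $a$, and then on the number of faces attaining it.

Suppose that $a=0$. Choose a finite graded free resolution $F$ of $k[\Delta]$, and filter $F\otimes R_L$ by degree. The associated graded complex is obtained by substituting for $y_i$ the linear part of $\mathbf e(\chi_i)$, and is independent of $q$. Its homology is finite-dimensional, because for each face $\tau$ the linear parts with $i\notin\tau$ span all linear forms. The remaining terms of the differential raise the degree by at least $q-1$. For large $q$, the spectral sequence of this complete filtration therefore degenerates, and $h_j$ is constant.

Now let $a>0$. Choose a face $\tau_0$ attaining $a$, and an $\mathcal O$-linear surjection $g:L\to L_{\tau_0}\to\mathcal O/\pi=k$. Set $w_i=g(\chi_i)\in k\subset\mathcal O$ and $\sigma=\{i:w_i\ne0\}$. This is a face, since $\sigma\subset\tau_0$. With a new index $0$, define
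\[
L'=\{(\chi,b)\in L\oplus\mathcal O:b\equiv g(\chi)\bmod\pi\},\qquad\chi_i'=(\chi_i,w_i),\qquad\chi'_0=(0,\pi).
\]
Regard $\bar L=\ker g$ as a submodule of $L'$. The two projections give $L'/\langle\chi_0'\rangle\cong L$ and $L'/\bar L\cong\mathcal O$. On the index set $I\cup\{0\}$, consider the complexes
\[
\mathrm{St}=\{\tau:(\tau\setminus0)\cup\sigma\in\Delta\},\qquad\Delta'=\Delta\cup\mathrm{St},\qquad\Delta^+=\{\tau\in\Delta':\tau\not\supset\sigma\}.
\]
Thus $\mathrm{St}$ is the join of the link $\lk\sigma$ with the full simplex on $\sigma\cup\{0\}$.

Both $(\bar L,(\chi_i)_{i\notin\sigma},\lk\sigma)$ and $(L',(\chi'_i),\Delta^+)$ are models which precede ours in the induction. For the first, $\bar L_\tau$ has length one less than $L_{\tau\cup\sigma}$. For the second, a face with $0\notin\tau$ has $L'_\tau=L_\tau$, and $\tau_0$ is no longer a face. A face with $0\in\tau$ omits some $i\in\sigma$, and $\chi'_i$ generates $L'/\bar L$. So $L'_\tau$ is a quotient of $\bar L/\langle\chi_l:l\notin\tau\cup\sigma\rangle$, and has length less than $a$.

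With $y_\sigma=\prod_{i\in\sigma}y_i$, there are exact sequences
\[
0\to k[\mathrm{St}]\xrightarrow{\ y_0\ }k[\Delta']\to k[\Delta]\to0,\qquad
0\to k[\mathrm{St}]\xrightarrow{\ y_\sigma\ }k[\Delta']\to k[\Delta^+]\to0,
\]
and a restriction map $k[\Delta']\to k[\mathrm{St}]$. Apply $\Tor^{k[y,y_0]}_j(-,R_{L'})$. For $k[\Delta]$ we recover the original Tor group, since $\mathbf e(\chi'_0)$ is a regular parameter with quotient $R_L$. Since $R_{L'}=R_{\bar L}[[x]]$, for $k[\mathrm{St}]$ we get $B_j[[x]]$, where $B_j$ is the Tor group of the link.

Modulo the maximal ideal of $R_{\bar L}$, the element $y_0$ acts as $x^q$, and $y_\sigma$ as a unit times $x^{|\sigma|}$. As in Lemma~\ref{lem:AB}, both are injective on $B_j[[x]]$, with cokernels of dimensions $q\dim B_j$ and $|\sigma|\dim B_j$. The two long exact Tor sequences therefore break into short ones. The kernel--cokernel count of Proposition~\ref{prop:blowup} now gives
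\[
h_j(\Delta)=h_j(\Delta^+)+(q-|\sigma|)\,h_j(\lk\sigma),
\]
which completes the induction.
\end{proof}

\appendix

\section{An effective bound on the height}\label{sec:effective}

The representation $V$ grows with each blow-up, but the height required does not.

\begin{prop}
With $V$ and $d$ as in Proposition~\ref{prop:presentation}, Theorems~\ref{thm:main} and~\ref{thm:centralizer} hold from any height $n_0\ge1$ with $2p^{n_0}-2\ge\dim_\R V-d$.
\end{prop}

\begin{proof}
Let $t(Y)$ be the top degree of the mod $p$ cohomology of a small space $Y$, with $t(\emptyset)=-\infty$. For a linear model, set
\[
\delta(M)=\max\nolimits_A\big(t(M^A)+\codim_\R V^A\big)-\dim T,
\]
with $A$ ranging over the finite $p$-subgroups of $T$. Then $\delta(M)\le\dim_\R V-\dim T$, and $\delta$ does not increase when we pass to a fixed locus, to a component, or to the model $Z$. If $a=0$, the Serre spectral sequence of $T\to M\to M_T$ gives $t(M_T)=t(M)-\dim T\le\delta(M)$. In view of \S\ref{sec:facts}(3), it remains to show that $\delta(M^+)\le\delta(M)$. As $\dim T'=\dim T+1$, we must check that the maximum rises by at most one. Let $A'\subset T'$ be a finite $p$-subgroup, and set $c'=\dim_\C N^{A'}$.

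If $A'\subset T$, then $(M^+)^{A'}$ is the blow-up of $M^{A'}$. The three exact sequences in the proof of Lemma~\ref{lem:isotropy} give
\[
t\big((M^+)^{A'}\big)\le\max\big(t(M^{A'}),\ t(M^{\langle A',g\rangle})+2c'\big)+1 .
\]
This suffices, since $\codim(V')^{A'}=\codim V^{A'}=\codim V^{\langle A',g\rangle}-2c'$.

If $A'\not\subset T$, let $A\subset T$ be the preimage of the image of $A'$ in $\bar T$. Then $(M^+)^{A'}=M^A\times(N^{A'}\setminus0)$. When non-empty, this has top degree $t(M^A)+2c'-1$, while $\codim(V')^{A'}=\codim V^A-2c'+2$. The sum is $t(M^A)+\codim V^A+1$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. \textbf{153} (2017).

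\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{Conca} A. Conca, \emph{Hilbert--Kunz function of monomial ideals and binomial hypersurfaces}, Manuscripta Math. \textbf{90} (1996).

\bibitem{GS} V. Guillemin and S. Sternberg, \emph{Birational equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989).

\bibitem{HanMonsky} C. Han and P. Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math. Z. \textbf{214} (1993).

\bibitem{HP} G. Heuts and I. Patchkoria, \emph{Chromatic Euler characteristics and duality for infinite groups}, arXiv:2606.28107.

\bibitem{HKR} M.~J. Hopkins, N.~J. Kuhn and D.~C. Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{Kawamata} Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, in: Higher-dimensional complex varieties, de Gruyter, 1996.

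\bibitem{Kriz} I. Kriz, \emph{Morava $K$-theory of classifying spaces: some calculations}, Topology \textbf{36} (1997).

\bibitem{LO} W. L\"uck and B. Oliver, \emph{The completion theorem in $K$-theory for proper actions of a discrete group}, Topology \textbf{40} (2001).

\bibitem{LPS} W. L\"uck, I. Patchkoria and S. Schwede, \emph{Character theory and Euler characteristic for orbispaces and infinite groups}, arXiv:2410.14510.

\bibitem{PT} D. Pomerleano and C. Teleman, \emph{Integral Kirwan surjectivity}, arXiv preprint, 2024.

\bibitem{Quillen} D. Quillen, \emph{The spectrum of an equivariant cohomology ring I}, Ann. of Math. \textbf{94} (1971).

\bibitem{Ravenel} D.~C. Ravenel, \emph{Morava $K$-theories and finite groups}, Contemp. Math. \textbf{12} (1982).

\bibitem{RW} D.~C. Ravenel and W.~S. Wilson, \emph{The Morava $K$-theories of Eilenberg--Mac Lane spaces and the Conner--Floyd conjecture}, Amer. J. Math. \textbf{102} (1980).

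\bibitem{Stapleton} N. Stapleton, \emph{Transchromatic generalized character maps}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{Thaddeus} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem{Wurgler} U. W\"urgler, \emph{Morava $K$-theories: a survey}, Lecture Notes in Math. \textbf{1474}, Springer, 1991.

\end{thebibliography}

\end{document}
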